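\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Short Proof of the Continuity of the Robust Kullback-Leibler Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The robust Kullback-Leibler divergence (KLD) is the infimum of the KLD from a given distribution to the members of a L\'evy ball. Yang and Chen showed that it is weakly continuous whenever the center of the ball has a continuous distribution function, and used this to extend Hoeffding's universal test to real-valued observations. Their proof takes seven lemmas and treats the two semicontinuities separately. This paper gives a direct proof, based on the quantile coupling and the inequality $\log z\le z-1$. No compactness, duality or quantization is needed. The proof also yields more than the original statement: the robust KLD is uniformly continuous in the L\'evy metric, with an explicit modulus.
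\end{abstract}

\section{Introduction}

The Kullback-Leibler divergence (KLD) determines the exponential rates at which the errors of a hypothesis test can decay \cite{CT,DZ}. A basic example is universal hypothesis testing, where a known distribution $P_0$ is tested against an unspecified alternative. On a finite alphabet, Hoeffding \cite{Hoeffding} showed that the best error exponents are obtained by thresholding the KLD from the empirical distribution to $P_0$. For a continuous $P_0$ this statistic is always infinite. Zeitouni and Gutman \cite{ZG} got around the problem by smoothing the decision regions, and obtained an approximate form of optimality.

Yang and Chen \cite{YC} instead enlarged the null hypothesis to a L\'evy ball around $P_0$. They called the KLD to this ball the robust KLD, and their main theorem states that it is continuous under weak convergence. The proof first enlarges the space of distributions to a compact one, in order to obtain minimizers and to exchange an infimum with a supremum over quantizers. It then establishes continuity in the radius, identifies the extreme points of a quantized ball, and estimates the KLD at those points case by case. Lower semicontinuity requires a further compactness argument.

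We know of no other proof of this theorem, although related functionals have been studied. For distributions on a bounded interval and a constraint on the mean, Honda and Takemura \cite{HT} obtained continuity of the minimum KLD from a dual formula. Liu, Van Parys and Lam \cite{LVL} smooth the KLD with Wasserstein and L\'evy-Prokhorov balls for use in robust optimization. Ram and Ramdas \cite{RR} prove lower semicontinuity of the minimum KLD for weakly compact classes and for several kinds of balls. The hard half of the theorem in \cite{YC}, however, is upper semicontinuity.

This paper proves the theorem through a single inequality. Given two nearby distributions $\mu,\nu$ and a member $P$ of the ball, we write down another member of the ball whose KLD from $\nu$ is at most slightly larger than $D(\mu\|P)$. Since $\mu$ and $\nu$ can be interchanged, both semicontinuities follow at once.

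The ingredients are classical. Passing a pair of distributions through a common coupling is the idea behind the data processing inequality. Restoring a constraint by mixing with a strictly feasible point is a standard device of convex programming \cite{Robinson}; see \cite[Lemma 10]{GHMS} for a comparable estimate under a mean constraint. The closest earlier argument is \cite[Lemma A.6]{YC}, where $P$ is shifted and contaminated to match an extreme point of a ball around $\mu$. What is added here is a truncation that lets $P$ be moved to match an \emph{arbitrary} nearby $\nu$, so that the reduction to extreme points is no longer needed.

Section II fixes notation. Section III states the continuity theorem and outlines its proof, which is given in full in the Appendix. Section IV deduces the testing result of \cite{YC}, with a necessary proviso on the threshold, and Section V concludes.

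\section{Preliminaries}

\subsection{The KL divergence}

Let $\mathcal{P}$ be the set of Borel probability measures on $\mathbb{R}$, and write $P(t)$ for $P((-\infty,t])$. Logarithms are natural. If $\mu\ll P$ and $g=d\mu/dP$, then
\[
D(\mu\|P)=\int\log g\,d\mu=\int g\log g\,dP,
\]
and otherwise $D(\mu\|P)=\infty$. When an argument of $D$ is a set of distributions, the infimum over that set is meant.

\subsection{The L\'evy metric and quantile functions}

The L\'evy distance $d_L(\mu,\nu)$ is the infimum of all $\epsilon>0$ such that
\begin{equation}\label{eq:levy}
\mu(t-\epsilon)-\epsilon\le\nu(t)\le\mu(t+\epsilon)+\epsilon\qquad\text{for all }t .
\end{equation}
It is a metric, it is at most $1$, and it metrizes weak convergence \cite[Ch.~2]{HR}. Because $\mu(t)$ and $\nu(t)$ are right continuous, (\ref{eq:levy}) holds exactly when $d_L(\mu,\nu)\le\epsilon$. The ball $B_L(P_0,\delta)=\{P:d_L(P_0,P)\le\delta\}$ therefore consists of the distributions with $\ell(t)\le P(t)\le u(t)$ for all $t$, where
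\begin{equation}\label{eq:edges}
\ell(t):=P_0(t-\delta)-\delta,\qquad u(t):=P_0(t+\delta)+\delta .
\end{equation}

The quantile function $\mu^{-1}(v):=\inf\{t:\mu(t)\ge v\}$, $0<v<1$, satisfies
\begin{equation}\label{eq:quantile}
\mu^{-1}(v)\le t\iff v\le\mu(t).
\end{equation}
In particular, $\mu^{-1}(V)$ has distribution $\mu$ when $V$ is uniform on $(0,1)$.

\subsection{Universal hypothesis testing}

Let $\hat\mu_n$ be the empirical distribution of $n$ independent and identically distributed observations. A detector $\Omega$ is a Borel partition $(\Omega_0,\Omega_1)$ of $\mathcal{P}$, and it rejects the null hypothesis when $\hat\mu_n\in\Omega_1$. For a null distribution $P$ and an alternative $P'$, its type I and type II error exponents are
\[
J^{P}(\Omega):=\liminf_{n\to\infty}-\frac1n\log P^n(\hat\mu_n\in\Omega_1),\qquad
I^{P'}(\Omega):=\liminf_{n\to\infty}-\frac1n\log P'^n(\hat\mu_n\in\Omega_0).
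\]
For a composite null hypothesis $B$, put $J^{B}(\Omega):=\inf_{P\in B}J^P(\Omega)$.

\section{Robust KLD}

\subsection{The continuity theorem}

Fix $P_0\in\mathcal{P}$ and $\delta>0$, and let $B:=B_L(P_0,\delta)$. The robust KLD of $\mu$ is $D(\mu\|B)$. Let
\[
\omega(\epsilon):=\sup_{t}\,\bigl[P_0(t+\epsilon)-P_0(t)\bigr]
\]
be the modulus of continuity of $P_0$. The last assertion below contains \cite[Theorem III.1]{YC}.

\begin{thm}\label{thm:main}
The robust KLD is finite. For all $\epsilon>0$ and all $\mu,\nu\in\mathcal{P}$ with $d_L(\mu,\nu)\le\epsilon$,
\begin{equation}\label{eq:main}
\bigl|D(\mu\|B)-D(\nu\|B)\bigr|\le 2\sqrt{\frac{\epsilon}{\delta}}+\frac{\omega(\epsilon)}{\delta}.
\end{equation}
If $P_0(t)$ is continuous in $t$, then $\mu\mapsto D(\mu\|B)$ is uniformly continuous in the L\'evy metric, and hence continuous under weak convergence.
\end{thm}

The proof, given in Appendix \ref{app:proof}, starts from any $P\in B$ and any $s>0$, and has two steps.
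\begin{enumerate}
\item A part of $P$ that is dominated by $\mu/s$ is moved along the quantile coupling of $\mu$ and $\nu$, and the rest is left in place. The result $Q$ is close to $P$ and satisfies $D(\nu\|Q)\le D(\mu\|P)+s$ (Lemma \ref{lem:move}).
\item The distribution $Q$ may lie slightly outside $B$. Mixing in a small amount of $P_0$ brings it back, at a small cost in KLD (Lemma \ref{lem:mix}).
\end{enumerate}

The reason for moving only a part of $P$ is the following. The coupling displaces most of the mass of $\mu$ by very little, but $P$ may concentrate on the exceptional set. A measure dominated by $\mu/s$ cannot do so. The part left behind lies mainly where $d\mu/dP$ is small, and such regions contribute little to the KLD.

\subsection{Discussions}

The continuity of $P_0$ is used only to ensure that $\omega(\epsilon)\to0$. An example in \cite[Sec.~III-C]{YC} shows that the assumption cannot simply be dropped. Lemma \ref{lem:move} nevertheless gives information for every $P_0$. Let $h(\rho):=D(\mu\|B_L(P_0,\rho))$, and suppose that $d_L(\mu,\nu)\le a^2$ with $0<a<\min(1,\delta)$. With $\epsilon=a^2$ and $s=a$, the lemma gives $d_L(P,Q)\le a$. Applying it in both directions and using the triangle inequality, we obtain
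\[
h(\delta+a)-a\le D(\nu\|B)\le h(\delta-a)+a .
\]
Since $h$ is monotone, the robust KLD is continuous at a given $\mu$ for all but countably many radii, whatever $P_0$ may be.

The proof uses only two properties of the edges (\ref{eq:edges}): they have modulus $\omega$, and $P_0$ stays at vertical distance at least $\delta$ from both. Hence (\ref{eq:main}) also holds for the Kolmogorov ball $\{P:\sup_t|P(t)-P_0(t)|\le\delta\}$. For total variation and KLD balls, by contrast, continuity fails \cite[Sec.~III-C]{YC}.

\section{Robust Universal Hypothesis Testing}

\subsection{The large deviation bounds}

The passage from continuity to testing follows \cite[Sec.~IV]{YC}. It relies on the joint convexity of the KLD and on the following result, in which closure and interior refer to the weak topology.

\begin{thm}[Sanov; see {\cite[Theorem 6.2.10]{DZ}}]\label{thm:sanov}
For every $P\in\mathcal{P}$ and every Borel set $\Gamma\subseteq\mathcal{P}$, the lower and upper limits of $-\frac1n\log P^n(\hat\mu_n\in\Gamma)$ lie between $D(\mathrm{cl}\,\Gamma\|P)$ and $D(\mathrm{int}\,\Gamma\|P)$.
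\end{thm}

\subsection{Optimality of the robust test}

Write $F(\mu):=D(\mu\|B)$. This function is convex, because $B$ is convex and the KLD is jointly convex. For an alternative $P'$, let $\eta^*(P'):=\inf\{F(\mu):D(\mu\|P')<\infty\}$.

\begin{thm}[cf. {\cite[Theorem IV.3]{YC}}]\label{thm:test}
Let $P_0(t)$ be continuous and let $\eta>0$. The detector $\Lambda$ with $\Lambda_1=\{F>\eta\}$ and $\Lambda_0=\{F\le\eta\}$ has the following properties.
\begin{enumerate}
\item If $\Lambda_1\ne\emptyset$, then $J^B(\Lambda)=\eta$.
\item If $\eta\ne\eta^*(P')$, then $I^{P'}(\Lambda)=D(\Lambda_0\|P')$.
\item If $\Omega_1$ is open and $J^B(\Omega)>\eta$, then $I^{P'}(\Omega)\le I^{P'}(\Lambda)$ for every $P'$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, the sets $\{F>\eta\}$ and $\{F<\eta\}$ are open.

1) Taking the infimum over $P\in B$ in Theorem \ref{thm:sanov} gives $\inf_{\mathrm{cl}\,\Lambda_1}F\le J^B(\Lambda)\le\inf_{\Lambda_1}F$. The left side is at least $\eta$ by continuity. On a segment from $P_0$ to a point of $\Lambda_1$, the function $F$ passes continuously from $0$ to a value above $\eta$. The right side therefore equals $\eta$.

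2) Theorem \ref{thm:sanov} gives $D(\Lambda_0\|P')\le I^{P'}(\Lambda)\le D(\{F<\eta\}\|P')$. If $\eta<\eta^*(P')$, the left side is infinite and there is nothing more to prove. If $\eta>\eta^*(P')$, choose $\mu_1$ with $F(\mu_1)<\eta$ and $D(\mu_1\|P')<\infty$. For $\mu\in\Lambda_0$ and $0<\lambda<1$, the mixture $(1-\lambda)\mu+\lambda\mu_1$ lies in $\{F<\eta\}$. Its KLD to $P'$ is at most $(1-\lambda)D(\mu\|P')+\lambda D(\mu_1\|P')$. Letting $\lambda\to0$ shows that the two bounds agree.

3) For $\mu\in\Omega_1$ and $P\in B$, Theorem \ref{thm:sanov} gives $D(\mu\|P)\ge J^P(\Omega)\ge J^B(\Omega)$. Hence $F(\mu)>\eta$. Thus $\Lambda_0\subseteq\Omega_0$, and the type II error probability of $\Lambda$ never exceeds that of $\Omega$.
\end{proof}

The provisos in parts 1) and 2) are not stated in \cite{YC}. The first only excludes a detector that never rejects. As for the second, the proof in \cite{YC} uses a member of $B$ with finite KLD to $P'$. When such a member exists, $\eta^*(P')=0$ and the proviso is automatic.

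In general the second proviso is needed. Let $P_0$ be uniform on $[0,1]$, let $\delta=0.1$, and let $P'$ be uniform on the two points $-1$ and $b$, where $b\in(0.8,1)$ is irrational. A member of $B$ has mass at most $u(-1)=0.1$ at $-1$ and at most $1-\ell(b)=1.2-b$ at $b$. Both bounds are attained by the member that has these two atoms and unit density on $[0.3,b]$. So if $\mu$ has masses $p$ and $1-p$ at $-1$ and $b$, then
\[
F(\mu)=p\log\frac{p}{0.1}+(1-p)\log\frac{1-p}{1.2-b}.
\]
The minimum $\eta^*(P')=-\log(1.3-b)>0$ is attained only at $p=0.1/(1.3-b)$, which is irrational. At the threshold $\eta=\eta^*(P')$, no empirical distribution drawn from $P'$ lies in $\Lambda_0$. Hence $I^{P'}(\Lambda)=\infty$, although $D(\Lambda_0\|P')<\infty$.

\section{Conclusion}

The weak continuity of the robust KLD comes from two elementary facts. A small L\'evy perturbation of the first argument of the KLD can be offset by a small perturbation of the second. A L\'evy ball around a continuous distribution can absorb the latter perturbation at little cost. Together they give a short proof of the theorem of Yang and Chen, along with a modulus of continuity that depends only on the center and the radius of the ball.

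\appendices
\section{Proof of Theorem \ref{thm:main}}\label{app:proof}

The first lemma does not involve the ball.

\begin{lem}\label{lem:move}
Let $\epsilon,s>0$, and let $\mu,\nu,P\in\mathcal{P}$ satisfy $d_L(\mu,\nu)\le\epsilon$ and $D(\mu\|P)<\infty$. Then there is a $Q\in\mathcal{P}$ such that $D(\nu\|Q)\le D(\mu\|P)+s$ and
\begin{equation}\label{eq:close}
P(t-\epsilon)-\frac{\epsilon}{s}\le Q(t)\le P(t+\epsilon)+\frac{\epsilon}{s}\qquad\text{for all }t .
\end{equation}
\end{lem}

\begin{proof}
Let $V$ be uniform on $(0,1)$, and put $X=\mu^{-1}(V)$ and $Y=\nu^{-1}(V)$. Let $g$ be a finite nonnegative version of $d\mu/dP$, and put $w=1/(g+s)$, so that $0<w\le1/s$. Since $wg+sw=1$, every Borel set $A$ satisfies
\[
P(A)=\E\bigl[w(X)\one_A(X)\bigr]+s\int_A w\,dP .
\]
Define
\begin{equation}\label{eq:Q}
Q(A):=\E\bigl[w(X)\one_A(Y)\bigr]+s\int_A w\,dP .
\end{equation}
This is a measure with the same total mass as $P$, so $Q\in\mathcal{P}$. Subtracting the two formulas and using (\ref{eq:quantile}) and (\ref{eq:levy}), we get
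\begin{align*}
Q(t)-P(t+\epsilon)&\le\tfrac1s\Pr\{Y\le t,\ X>t+\epsilon\}=\tfrac1s\Pr\{\mu(t+\epsilon)<V\le\nu(t)\}\le\epsilon/s,\\
P(t-\epsilon)-Q(t)&\le\tfrac1s\Pr\{X\le t-\epsilon,\ Y>t\}=\tfrac1s\Pr\{\nu(t)<V\le\mu(t-\epsilon)\}\le\epsilon/s .
\end{align*}
This proves (\ref{eq:close}).

Because $w>0$, (\ref{eq:Q}) shows that $\nu\ll Q$. It also shows that $f=d\nu/dQ$ satisfies $\E[w(X)f(Y)]\le\int f\,dQ=1$. The inequality $\log z\le z-1$ at $z=w(X)f(Y)$ reads
\[
\log f(Y)\le\log\bigl(g(X)+s\bigr)+w(X)f(Y)-1 .
\]
Taking expectations, and using $g\log(1+s/g)\le s$ where $g>0$, we conclude that
\[
D(\nu\|Q)\le\int g\log(g+s)\,dP\le D(\mu\|P)+s .\qedhere
\]
\end{proof}

The second lemma bounds the cost of returning to the ball.

\begin{lem}\label{lem:mix}
Let $r>0$, and let $Q\in\mathcal{P}$ satisfy $\ell(t)-r\le Q(t)\le u(t)+r$ for all $t$. Then $D(\nu\|B)\le D(\nu\|Q)+r/\delta$ for every $\nu\in\mathcal{P}$.
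\end{lem}

\begin{proof}
By (\ref{eq:edges}), $\ell(t)+\delta\le P_0(t)\le u(t)-\delta$. The mixture $R=(\delta Q+rP_0)/(\delta+r)$ therefore satisfies $\ell(t)\le R(t)\le u(t)$, so $R\in B$. Moreover $dQ/dR\le1+r/\delta$, which gives $D(\nu\|R)\le D(\nu\|Q)+\log(1+r/\delta)\le D(\nu\|Q)+r/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d_L(\mu,\nu)\le\epsilon$, and let $P\in B$ satisfy $D(\mu\|P)<\infty$. Take $Q$ from Lemma \ref{lem:move} with $s=\sqrt{\epsilon/\delta}$. We have
\[
P(t+\epsilon)\le u(t+\epsilon)\le u(t)+\omega(\epsilon),\qquad
P(t-\epsilon)\ge\ell(t-\epsilon)\ge\ell(t)-\omega(\epsilon).
\]
By (\ref{eq:close}), Lemma \ref{lem:mix} applies with $r=\omega(\epsilon)+\epsilon/s$, and so
\[
D(\nu\|B)\le D(\mu\|P)+s+\frac{r}{\delta}=D(\mu\|P)+2\sqrt{\frac{\epsilon}{\delta}}+\frac{\omega(\epsilon)}{\delta}.
\]
The choice $\mu=P=P_0$, $\epsilon=1$ shows that $D(\nu\|B)$ is finite for every $\nu$. For general $\mu$, taking the infimum over $P$ and then interchanging $\mu$ and $\nu$ gives (\ref{eq:main}). Finally, a continuous distribution function has finite limits at $\pm\infty$ and is therefore uniformly continuous. In that case $\omega(\epsilon)\to0$, and the right side of (\ref{eq:main}) tends to $0$ with $\epsilon$.
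\end{proof}

\end{document}
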